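# Fires on Cayley trees: one short proof for all three regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzouk determined the limit laws of Bertoin's fire dynamics on a uniform random labelled tree, with separate arguments for the subcritical, critical and supercritical regimes. We deduce all four of his theorems from one statement: the increments of the *reciprocal* of the number of unburnt vertices have the same scaling limit in every regime. The only combinatorial input is a double-counting identity for rooted forests.

## 1. Introduction

Take a uniform random tree on $\{1,\dots,n\}$, with all edges initially flammable. At each step choose a flammable edge uniformly. With probability $1-p$ it becomes fireproof. With probability $p=p_n$ it is set on fire, and its whole component of flammable edges burns. The process stops when no flammable edge is left. A vertex is *fireproof* if all its edges end up fireproof, and *burnt* otherwise.

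Let $I_n$ and $B_n=n-I_n$ be the numbers of fireproof and burnt vertices. Let $b=(b_1,b_2,\dots)$ list the numbers of vertices of the burnt subtrees in order of appearance, followed by zeros. We write $x^\downarrow$ for the non-increasing rearrangement of a nonnegative summable sequence $x$, and $\Rightarrow$ for convergence in distribution.

Let $Z,Z_1,Z_2,\dots$ be standard Gaussian variables and $e_1,e_2,\dots$ exponential variables of mean one, all independent. Put
$$\gamma_j=e_1+\dots+e_j,\qquad \xi_j=Z_j^2/\gamma_j^2 .$$
Since $\gamma_j/j\to1$, the sequence $\xi=(\xi_j)_{j\ge1}$ is almost surely in $\ell^1$.

Let $J=(J_1\ge J_2\ge\cdots)$ be the points of a Poisson process on $(0,\infty)$ with intensity $\rho(x)=(2\pi x^3)^{-1/2}$. These are the jumps on $[0,1]$ of the Brownian first-passage subordinator $\sigma$. Classically, their sum $\sigma(1)$ has the law of $Z^{-2}$. Conditioning on $\sigma(1)=z$ refers to the version that is weakly continuous in $z$, which we construct in Section 5.

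### Previous results

Bertoin [3] found the phase transition at $p\asymp n^{-1/2}$ and the critical limit law (1) of $I_n/n$. Marzouk [6] proved the following sharper results. In the arXiv numbering, (A) is his Theorem 1, (B) his Theorems 2 and 4, and (C) his Theorem 3.

**Theorem 1 (Marzouk).**

**(A)** *If $np^2\to\infty$ and $p\to0$, then $p^2I_n\Rightarrow Z^2$.*

**(B)** *If $np^2\to0$ and $np\to\infty$, then $(np)^{-2}b\Rightarrow\xi$ in $\ell^1$, and $(np)^{-2}B_n\Rightarrow Z^{-2}$.*

**(C)** *If $\sqrt n\,p\to c\in(0,\infty)$, then $(I_n/n,\ b^\downarrow/n)$ converges in distribution in $\mathbb R\times\ell^1$. The first coordinate $D$ of the limit has density*
$$\frac{c}{\sqrt{2\pi x(1-x)^3}}\exp\Big(-\frac{c^2x}{2(1-x)}\Big),\qquad 0<x<1. \tag{1}$$
*Given $D=x$, the second coordinate has the law of $(1-x)J/\sigma(1)$ conditioned on $\sigma(1)=(1-x)/(c^2x^2)$.*

The hypothesis $p\to0$ in (A) is tacit in [6]. It is necessary, because $\mathbb P(I_n=0)\ge p$.

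The only proof of Theorem 1 that I know of is the one in [6], which has three parts.

- Part (C) uses the convergence of the cut-tree to the Brownian continuum random tree, which rests on [3, 4]. It also uses a second approximation by Galton–Watson trees and a limit theorem for random walk bridges.
- Part (A) uses Bertoin's critical theorem and a limit theorem for forests from [1].
- Part (B) uses local estimates from Stirling's formula, an auxiliary marking process and a moment bound from [2].

### What is new

Let $N_j=n-b_1-\dots-b_j$ be the number of vertices still unburnt after $j$ fires. Thus $N_0=n$, and $N_j=I_n$ for large $j$. Define
$$X_j=\frac1{p^2}\Big(\frac1{N_j}-\frac1{N_{j-1}}\Big),\qquad j\ge1,$$
with the convention $X=0$ on the event $\{I_n=0\}$.

**Theorem 2.** *If $p\to0$ and $np\to\infty$, then $\mathbb P(I_n=0)\to0$ and $X\Rightarrow\xi$ in $\ell^1$.*

Nothing is assumed about $np^2$. We prove Theorem 2 from scratch in Sections 2–4, and Theorem 1 then follows by a change of variables. None of the tools listed above is needed, and neither is Cayley's formula.

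The proof gives two further conclusions.

- Summing the coordinates gives
$$\frac{np^2I_n}{B_n}\Rightarrow Z^2\qquad\text{whenever } p\to0 \text{ and } np\to\infty .$$
This is a rigorous form of the heuristic link between the regimes suggested in [6, Remark 1].
- In (C) we obtain the limit of the burnt sizes in order of appearance, before ranking.

We do not revisit the separate estimate on the largest fireproof component in [6, Proposition 4].

**Credit.** The double counting in Section 2 is Pitman's [8]. Marzouk already follows the fires chronologically in the supercritical regime, using the fact that the unburnt forest stays uniform. Passing to reciprocals is suggested by the description of the Brownian fragmentation through sums of squared Gaussians, due to Aldous and Pitman [1, Corollary 5]. Lemma 5, which concerns only the limit $\xi$, is essentially known [1, 6, 7]; we include its proof.

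## 2. The unburnt forest is uniform

Root the initial tree at a uniform vertex. Delete edges as they become fireproof, and delete trees as they burn. The state is then a forest of rooted trees. Each step chooses a uniform edge and performs one of two operations.

- A **cut** deletes the edge. The detached subtree is rooted at its endpoint of that edge.
- A **fire** deletes the whole tree containing the edge.

The final state consists of $I_n$ isolated vertices.

Let $f(N,k)$ be the number of forests of $k$ rooted trees on a given set of $N$ vertices. Such a forest has $N-k$ edges. Consider the $(N-k)f(N,k)$ pairs (forest, edge), and count those that lead to a given result.

*Cuts.* Each forest with $k+1$ trees arises from exactly $Nk$ pairs. Indeed, to undo the cut, choose any vertex and attach to it the root of one of the $k$ trees not containing it. Hence
$$(N-k)f(N,k)=Nk\,f(N,k+1)\qquad(N,k\ge1). \tag{2}$$

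*Fires.* Each forest with $k-1$ trees on a given subset of $m\le N-2$ vertices arises from exactly
$$(N-m-1)\,f(N-m,1) \tag{3}$$
pairs: choose a rooted tree on the other vertices, and one of its edges.

Now prescribe in advance which steps are cuts and which are fires, leaving the forest unchanged once it has no edge. Let $\mathcal H_t$ be the $\sigma$-field generated by the vertex sets and the numbers of trees after steps $0,\dots,t$.

**Lemma 3.** *Given $\mathcal H_t$, the forest after step $t$ is uniform among the rooted forests with its vertex set and its number of trees.*

*Proof.* This holds for $t=0$. The counts $Nk$ and (3) do not depend on the shape of the resulting forest, so each step preserves the property. ∎

## 3. A single fire

**Lemma 4.** *Let $2\le k<N$. Apply a fire to a uniform forest of $k$ rooted trees on $N$ vertices. Let $N'$ be the number of remaining vertices, and put $\Delta=1/N'-1/N$.*

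*(a) We have $\displaystyle \mathbb E\Delta=\frac1{k(k-1)}+\frac1{kN}\le\frac3{k^2}$.*

*(b) If $k\to\infty$ and $k/N\to0$, then $k^2\Delta\Rightarrow Z^2$.*

*Proof.* We compare the laws $\pi_k$ of $N'$ for different $k$ and the same $N$. By (3), and by (2) for the total number of pairs,
$$\pi_k(m)=\binom Nm(N-m-1)f(N-m,1)\cdot\frac{f(m,k-1)}{Nk\,f(N,k+1)},\qquad 1\le m\le N-2 .$$
Only the last fraction depends on $k$. Applying (2) to its numerator and denominator gives, for $k+1<N$,
$$\pi_{k+1}(m)=\frac{k}{k-1}\cdot\frac{1-(k-1)/m}{1-(k+1)/N}\;\pi_k(m).$$
Iterate this $s$ times, where $k+s<N$, and sum over $m$. Since $\pi_{k+s}$ has total mass one,
$$\mathbb E L_s=\frac{k-1}{k+s-1},\qquad\text{where}\quad L_s=\prod_{i=k}^{k+s-1}\frac{1-(i-1)/N'}{1-(i+1)/N}. \tag{4}$$
Both claims follow from this identity. Write the factor with index $i$ as $1-u_i$, so that
$$u_i=\frac{(i-1)\Delta-2/N}{1-(i+1)/N}.$$

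(a) If $k\le N-2$, then (4) with $s=1$ says $\mathbb Eu_k=1/k$, which rearranges to the stated formula. If $k=N-1$, then $\Delta=\frac1{k-1}-\frac1{k+1}$, and the formula again holds.

(b) Fix $\theta>0$. Put $s=\lfloor\theta k\rfloor$, $q=\theta+\theta^2/2$ and $Y=k^2\Delta$.

Since $N'$ is an integer and $N'\ge k-1$, any negative factor of $L_s$ is preceded by a zero factor. Also $u_i\ge-2/(N-k-s)$. Therefore
$$0\le L_s\le\exp\Big(\frac{2s}{N-k-s}\Big)=1+o(1).$$

For fixed $A$, uniformly on the event $\{Y\le A\}$, we have
$$\max_i|u_i|=O(1/k),\qquad \sum_iu_i=qY+o(1),$$
because $\sum_{i=k}^{k+s-1}(i-1)\sim qk^2$ and $k/N\to0$. Thus $\sum_i u_i^2=O(1/k)$, and $L_s=e^{-qY}+o(1)$ uniformly on this event.

By (a), $\mathbb P(Y>A)\le3/A$. Since $L_s$ is bounded and $A$ is arbitrary, $\mathbb E|L_s-e^{-qY}|\to0$. Now (4) gives
$$\mathbb Ee^{-qY}\longrightarrow\frac1{1+\theta}=\frac1{\sqrt{1+2q}}=\mathbb Ee^{-qZ^2}.$$
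Every $q>0$ arises from some $\theta>0$, so $Y\Rightarrow Z^2$. ∎

## 4. Proof of Theorem 2

**The times of the fires.** Let $\lambda=-\log(1-p)$, so that $\lambda\sim p$. The variables $\lceil e_i/\lambda\rceil$ are independent and geometric with parameter $p$. We take $(e_i)$ independent of the tree and of the edge choices, and for every $n$ we schedule the fires at the steps
$$\tau_j=\sum_{i\le j}\lceil e_i/\lambda\rceil .$$
The $j$th fire takes place if an edge remains after step $\tau_j-1$. In that case it is preceded by $\tau_j-j$ cuts and $j-1$ fires. It therefore strikes a forest with $N_{j-1}$ vertices and
$$k_j=\tau_j-2j+2$$
trees. Otherwise $X_j=0$.

Condition on $(e_i)$, assuming that $\gamma_1>0$ and $\gamma_j/j\to1$, as holds almost surely. By dominated convergence, it suffices to prove the theorem under this conditioning. For the rest of this section $\gamma_j$, $\tau_j$ and $k_j$ are deterministic, so Lemma 3 applies.

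Since $|k_j-\gamma_j/\lambda|\le2j$ and $\sup_j j/\gamma_j<\infty$,
$$\sup_{j\ge1}\Big|\frac{pk_j}{\gamma_j}-1\Big|\longrightarrow0. \tag{5}$$

**A first-moment bound.** For large $n$, (5) gives $k_j\ge\gamma_j/(2p)\ge2$ for all $j$. Every fire then leaves at least one tree, so $I_n\ge1$. Lemmas 3 and 4(a) give
$$\mathbb EX_j\le\frac3{(pk_j)^2}\le\frac{12}{\gamma_j^2}\qquad\text{for all } j. \tag{6}$$
By telescoping,
$$\mathbb E\frac1{pI_n}=\frac1{np}+p\sum_j\mathbb EX_j\longrightarrow0 .$$
Hence $pI_n\to\infty$ in probability.

**Finitely many coordinates.** Fix $j$, and note that $\tau_j$ and $k_j$ are both asymptotic to $\gamma_j/p$. If the $j$th fire does not take place, the final forest has at most $\tau_j$ trees, so $I_n\le\tau_j$. This has probability tending to zero. Moreover $k_j\to\infty$, and $k_j/N_{j-1}\le k_j/I_n\to0$ in probability.

Lemma 4(b) holds along every admissible sequence $(N,k)$, so it holds uniformly as $\max(1/k,\,k/N)\to0$. Together with Lemma 3 and (5), it gives, for each $q\ge0$,
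$$\mathbb E\big[e^{-qX_j}\,\big|\,\mathcal H_{\tau_j-1}\big]\longrightarrow\mathbb Ee^{-qZ^2/\gamma_j^2}\qquad\text{in probability}.$$
The limit is a constant, and $X_1,\dots,X_{j-1}$ are $\mathcal H_{\tau_j-1}$-measurable. By induction on $j$, the joint Laplace transform of $(X_1,\dots,X_j)$ converges to the product of these limits. Thus $(X_1,\dots,X_j)\Rightarrow(\xi_1,\dots,\xi_j)$.

**The remaining coordinates.** By (6), for large $n$ both $\mathbb E\sum_{i>j}X_i$ and $\mathbb E\sum_{i>j}\xi_i$ are at most $12\sum_{i>j}\gamma_i^{-2}$. This bound does not depend on $n$ and tends to zero as $j\to\infty$. Truncating after $j$ coordinates therefore shows that $\mathbb EF(X)\to\mathbb EF(\xi)$ for every bounded Lipschitz function $F$ on $\ell^1$. Hence $X\Rightarrow\xi$ in $\ell^1$. ∎

## 5. Proof of Theorem 1

We first describe the law of $\xi$. Put $R_j=\sum_{i>j}\xi_i$ for $j\ge0$. Part (ii) below is needed only to write the limit in (C) in Marzouk's form.

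**Lemma 5.**

*(i) The sequence $\xi^\downarrow$ has the law of $J$. In particular, $R_0$ has the law of $Z^{-2}$.*

*(ii) The variables $1/R_0,\ 1/R_1-1/R_0,\ 1/R_2-1/R_1,\dots$ are independent copies of $Z^2$.*

*Proof.* The $\gamma_j$ form a Poisson process of rate one. Given $\gamma_j=t$, the variable $\xi_j$ has density $t(2\pi x)^{-1/2}e^{-xt^2/2}$. So the points $(\xi_j,\gamma_j^2/2)$ form a Poisson process with intensity
$$\rho(x)\,dx\cdot xe^{-xv}\,dv .$$
Projecting onto the first coordinate proves (i).

The same formula shows that $\xi$ lists the points $x$ of a Poisson process $\Pi$ of intensity $\rho$ in the order of independent exponential clocks of rates $x$. Each successive term is thus chosen among the remaining points with probability proportional to its size.

We use Mecke's formula [5, Chapter 4]: for measurable $h\ge0$,
$$\mathbb E\sum_{\substack{x_1,\dots,x_j\in\Pi\\ \text{distinct}}}h\big(x_1,\dots,x_j,\Pi\setminus\{x_1,\dots,x_j\}\big)=\int\mathbb E\,h(x_1,\dots,x_j,\Pi)\prod_{i=1}^j\rho(x_i)\,dx_i .$$
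The sum of the points of $\Pi$ has the density of $Z^{-2}$, namely $\rho(r)e^{-1/(2r)}$. Hence $(R_0,\dots,R_j)$ has density
$$\rho(r_j)e^{-1/(2r_j)}\prod_{i=1}^j\frac{x_i}{r_{i-1}}\,\rho(x_i),\qquad x_i=r_{i-1}-r_i,$$
on $r_0>\dots>r_j>0$.

Substitute $y_0=1/r_0$ and $y_i=1/r_i-1/r_{i-1}$. Then $x_i=y_ir_{i-1}r_i$, $\ 1/r_j=y_0+\dots+y_j$, and the Jacobian is $\prod_{i=0}^jr_i^2$. The powers of $r_1,\dots,r_j$ cancel, and a factor $r_0^{1/2}=y_0^{-1/2}$ remains. The density becomes $\prod_{i=0}^j(2\pi y_i)^{-1/2}e^{-y_i/2}$, which proves (ii). ∎

The hypotheses of Theorem 2 hold in each of the three regimes. Put $a=np^2$ and $S_j=X_1+\dots+X_j$. On the event $\{I_n>0\}$, the definition of $X$ gives $N_j=n/(1+aS_j)$ and $b_j=p^2X_jN_{j-1}N_j$. Therefore
$$\frac{I_n}n=\frac1{1+aS_\infty},\qquad \frac{b_j}{(np)^2}=\frac{X_j}{(1+aS_{j-1})(1+aS_j)}. \tag{7}$$
The right-hand sides define a continuous map of $(a,X)\in[0,\infty)\times\ell^1_+$ into $\mathbb R\times\ell^1$. Indeed, the denominators are at least one, and convergence in $\ell^1$ implies uniform convergence of the partial sums.

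**Proof of (A).** Here $a\to\infty$. By (7) and Theorem 2,
$$p^2I_n=\frac1{a^{-1}+S_\infty}\Rightarrow \frac1{R_0},$$
which has the law of $Z^2$. ∎

**Proof of (B).** Here $a\to0$, so (7) and Theorem 2 give $(np)^{-2}b\Rightarrow\xi$ in $\ell^1$. Summing the coordinates gives $(np)^{-2}B_n\Rightarrow R_0$, which has the law of $Z^{-2}$. ∎

**Proof of (C).** Here $a\to c^2$. By (7) and Theorem 2, $(I_n/n,\ b/n)\Rightarrow(D,\beta)$ in $\mathbb R\times\ell^1$, where
$$D=\frac1{1+c^2R_0},\qquad \beta_j=\frac1{1+c^2(R_0-R_{j-1})}-\frac1{1+c^2(R_0-R_j)} .$$
The variable $D$ has the law of $Z^2/(Z^2+c^2)$, whose density is (1). Rearrangement is $1$-Lipschitz on $\ell^1_+$, so $(I_n/n,\ b^\downarrow/n)\Rightarrow(D,\beta^\downarrow)$. It remains to identify the law of $\beta^\downarrow$ given $D$.

Put $W_j=1/R_j-1/R_0$. By Lemma 5(ii), the sequence $(W_j)_{j\ge0}$ is independent of $R_0$ and increases from $0$ to $\infty$. For $z>0$, define a sequence $Q(z)$ of sum one by
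$$Q_j(z)=\frac1{1+zW_{j-1}}-\frac1{1+zW_j},\qquad j\ge1.$$
Since $R_j=R_0/(1+R_0W_j)$, we have $\xi/R_0=Q(R_0)$. By independence and Lemma 5(i),
$$Q(z)^\downarrow\ \text{ has the law of }\ J/\sigma(1)\ \text{ given }\ \sigma(1)=z. \tag{8}$$
This is the weakly continuous version of the conditional law, because $z\mapsto Q(z)$ is continuous in $\ell^1$ by Scheffé's lemma.

Using $R_j=R_0/(1+R_0W_j)$ again, together with $c^2R_0=(1-D)/D$, we find
$$\sum_{i>j}\beta_i=\frac1{D^{-1}-c^2R_j}-D=\frac{1-D}{1+(R_0/D)\,W_j}.$$
Taking differences, and noting that $R_0/D=(1-D)/(c^2D^2)$, we obtain
$$\beta=(1-D)\;Q\Big(\frac{1-D}{c^2D^2}\Big).$$
Since $D$ is independent of $(W_j)$, (8) now gives exactly the conditional law stated in (C). ∎
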